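\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sl}{\mathcal S}
\newcommand{\VV}{\mathbf V}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\gr}{\mathfrak g}
\newcommand{\ez}{\mathbf e_3}
\newcommand{\Bb}{\bar B}
\newcommand{\rb}{\bar\rho}
\newcommand{\TN}{\overline\nabla}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{\textbf{Global Well-posedness of the Plasma--Vacuum Interface Problem in Compressible Inviscid Resistive Magnetohydrodynamics}}
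\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the asymptotic stability of a three-dimensional layer of compressible, inviscid, isentropic, resistive plasma, separated from a vacuum by a free interface with surface tension, in a uniform magnetic field that is neither horizontal nor vertical. Small smooth compatible data generate unique global solutions, which decay at any prescribed algebraic rate. Magnetic diffusion is the only dissipation, and no symmetry, irrotationality or Diophantine condition is assumed. The statement is false for every other uniform field. The proof has two main points. The induction equation, read as a div-curl system for the current, controls the Lorentz force and all normal derivatives without loss. An oblique field couples the undamped sound waves to damped ones through the bottom wall.
\end{abstract}

\setcounter{tocdepth}{1}
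\tableofcontents

\section{Introduction}

Let $\T=\R/\mathbb Z$. In the slab $\Sl=\T^2\times(-1,1)$, a plasma occupies the region $\Omega(t)=\{-1<y_3<h(t,y_1,y_2)\}$ and obeys the compressible resistive magnetohydrodynamics (MHD) equations
\begin{equation}\label{MHD}
\begin{cases}
\p_t\rho+\dive(\rho u)=0,\\
\rho(\p_tu+u\cdot\nabla u)+\nabla p(\rho)+\gr\rho\,\ez=\curl B\times B,\\
\p_tB+\curl E=0,\qquad E=\lambda\curl B-u\times B,\qquad \dive B=0.
\end{cases}
\end{equation}
Here $\rho,u,B,E$ are the density, velocity, magnetic field and electric field, $\lambda>0$ is the magnetic diffusivity, and $\gr\ge0$ is gravity. In the vacuum $\{h<y_3<1\}$,
\begin{equation}\label{vac}
\curl B=0,\qquad\dive B=0.
\end{equation}
We ask whether magnetic diffusion alone keeps small perturbations of the rest state regular for all time.

\subsection{Initial and boundary conditions and constraints}

We prescribe $(\rho,u,B,h)=(\rho_0,u_0,B_0,h_0)$ at $t=0$. Write $\TN=(\p_1,\p_2)$, $N=(-\TN h,1)$ and $\mathcal K(h)=\TN\cdot\big(\TN h/|N|\big)$, and let $[\,\cdot\,]$ be the plasma value minus the vacuum value. The boundary conditions are
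\begin{equation}\label{BC}
\begin{cases}
\p_th=u\cdot N,\quad p(\rho)=-\sigma\mathcal K(h),\quad [B]=0&\text{on }y_3=h,\\
u_3=0,\quad B_3=\Bb_3,\quad E\times\ez=0&\text{on }\Gamma_-=\{y_3=-1\},\\
B\times\ez=\Bb\times\ez&\text{on }\Gamma_+=\{y_3=1\}.
\end{cases}
\end{equation}
The constant $\sigma>0$ is the surface tension and $\Bb\in\R^3$ is the imposed field. The bottom is a perfect conductor and the top is an insulator, as in Wang--Xin \cite{WX1}.

\subsubsection*{Equation of state and equilibrium}
The plasma is an isentropic liquid: $p$ is smooth, $p'>0$ and $p(1)=0$. Let $\mathsf i(\rho)=\int_1^\rho p'(s)s^{-1}ds$ be the enthalpy, and assume $\gr<\mathsf i(\infty)$. The equilibrium is
\[
\rho=\rb(y_3):=\mathsf i^{-1}(-\gr y_3),\qquad u=0,\qquad B=\Bb,\qquad h=0.
\]
Since mass is conserved, we always assume
\begin{equation}\label{mass0}
\int_{\Omega(0)}\rho_0=\int_{-1}^0\rb\,dy_3.
\end{equation}

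\subsubsection*{Energy dissipation and the condition on the field}
With $Q(\rho)=\int_1^\rho p(s)s^{-2}ds$, regular solutions satisfy
\begin{equation}\label{energy}
\frac d{dt}\Big(\int_{\Omega(t)}\rho\big(\tfrac12|u|^2+Q(\rho)+\gr y_3\big)+\frac12\int_\Sl|B-\Bb|^2+\sigma\int_{\T^2}|N|\Big)=-\lambda\int_{\Omega(t)}|\curl B|^2.
\end{equation}
The dissipation does not see motion along the field lines. In particular, it does not see sound waves travelling along them. Write $a_\parallel=(a_1,a_2)$ for the horizontal part of a vector. We call $\Bb$ \emph{oblique} if
\begin{equation}\label{obl}
\Bb_3\ne0\quad\text{and}\quad\Bb_\parallel\ne0.
\end{equation}

\subsection{History and background}

\subsubsection*{Free-boundary Euler equations}
Local well-posedness for a compressible liquid is due to Lindblad \cite{Li}. For surface tension, see Coutand--Hole--Shkoller \cite{CHS} and Luo--Zhang \cite{LZ}. Sound waves steepen, so a global theory needs a further mechanism. For a gas, expansion was used by Had\v zi\'c--Jang \cite{HJ} and Shkoller--Sideris \cite{SS}. Friction acting on the whole velocity was used by Zeng \cite{Ze}.

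\subsubsection*{Free-boundary MHD equations: Incompressible case}
The closest earlier work is that of Wang--Xin \cite{WX1}. They proved global well-posedness and decay for the incompressible version of \eqref{MHD}--\eqref{BC}, with $\gr=0$ and $\sigma>0$, whenever $\Bb_3\ne0$. They found that resistivity and a transversal field damp the vorticity. We use this structure in Section \ref{normal}. For a recent global result in two-dimensional ideal incompressible MHD, see Cai \cite{Ca}.

\subsubsection*{Free-boundary MHD equations: Compressible case}
For inviscid compressible plasmas, the results known to us are local in time. For ideal MHD, see Secchi--Trakhinin \cite{ST} and, with surface tension, Trakhinin--Wang \cite{TW}. Zhang \cite{Zh} studied local well-posedness with resistivity, for a field that vanishes on the free boundary. He controls the Lorentz force by using the induction equation as an elliptic equation. Our estimate of the current in Lemma \ref{mag} is a version of this idea.

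\subsubsection*{Compressible resistive MHD in fixed domains}
Global small solutions without viscosity were obtained by Wang--Xin \cite{WX2} in a strip, and by Wu--Xu--Zhai \cite{WXZ} on $\T^3$ with a Diophantine field. Both proofs use heat conduction. Li--Qiao \cite{LQ} treated the isentropic system on $\T^3$, again with a Diophantine field. They observed that $\Bb\times\nabla\rho$ is dissipated, and this observation enters Section \ref{flatsec}.

Our theorem allows a free boundary and requires neither heat conduction nor a Diophantine condition. To our knowledge, it is the first global stability theorem for a free-boundary problem in compressible inviscid resistive MHD.

\subsection{Reformulation in flattened coordinates}

Let $\Omega=\T^2\times(-1,0)$, $\hat\Omega=\T^2\times(0,1)$ and $\Gamma=\{x_3=0\}$. For $|h|<1/2$ set
\[
\Phi(t,x)=x+\chi(x_3)h(t,x_\parallel)\ez,\quad\chi=1-x_3^2,\quad F=\nabla\Phi,\quad J=\det F,\quad G=J^{-1}F^TF.
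\]
We keep the names $\rho,u,B,E$ after composition with $\Phi$, and write $\p^\Phi$ for the Eulerian derivatives. From now on $\rb=\rb(x_3)$. The fluid unknown is
\[
U=(q,w,h),\qquad q=\mathsf i(\rho)+\gr\Phi_3,\qquad w=F^{-1}(u-\p_t\Phi).
\]
The material derivative is $D_t=\p_t+w\cdot\nabla$. The fluid equations become
\begin{equation}\label{fluid}
\begin{cases}
\p_t(J\rho)+\dive(J\rho w)=0,\qquad D_tu+\nabla^\Phi q=\rho^{-1}\curl^\Phi B\times B&\text{in }\Omega,\\
p(\rho)+\sigma\mathcal K(h)=0\ \text{ on }\Gamma,\qquad w_3=0\ \text{ on }\Gamma\cup\Gamma_-.
\end{cases}
\end{equation}

We pull back the electromagnetic fields as differential forms:
\[
b=JF^{-1}B-\Bb,\quad H=F^TB-\Bb,\quad e=F^T(E+\p_t\Phi\times B),\quad k=\curl H=JF^{-1}\curl^\Phi B.
\]
The identity $F^T(Fa\times Fa')=J\,a\times a'$ gives
\begin{equation}\label{const}
b=G^{-1}H+g\ \text{ in }\Sl,\qquad e=\lambda Gk-w\times b-f\ \text{ in }\Omega,
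\end{equation}
where
\begin{equation}\label{src}
g=(G^{-1}-I)\Bb,\qquad f=w\times\Bb.
\end{equation}
Call $b$ \emph{solenoidal} if $\dive b=0$ in the whole of $\Sl$ and $b_3=0$ on $\Gamma_-$. Define
\[
\VV=\{\psi\in L^2(\Sl):\ \curl\psi\in L^2(\Sl),\ \curl\psi=0\text{ in }\hat\Omega,\ \psi\times\ez=0\text{ on }\Gamma_+\}.
\]
The magnetic part of \eqref{MHD}--\eqref{BC} then reads
\begin{equation}\label{M}
H(t)\in\VV,\quad b(t)\text{ is solenoidal},\quad\p_tb+\curl e=0\text{ in }\Omega,\quad e\times\ez=0\text{ on }\Gamma_-.
\end{equation}

\subsubsection*{Compatibility conditions on initial data}
The data are smooth on each side of the interface. They are \emph{compatible to order $L$} if they are attained by some piecewise smooth $(U,H)$ with the following properties: $w_3=0$ on $\Gamma\cup\Gamma_-$, $H(t)\in\VV$, and \eqref{fluid}--\eqref{M} hold up to errors $O(t^{L+1})$.

The equations determine the time derivatives at $t=0$ recursively from the data. For $H$ this follows from \eqref{weak} below. We measure the data by
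\[
\varepsilon=\sum_{j\le L}\|\p_t^j(U,H)(0)\|_{H^L}.
\]
Our results are the following.

\begin{thm}\label{main}
Let $\lambda,\sigma>0$ and $\gr\ge0$, and let $\Bb$ be oblique. For all integers $K\ge1$ and $m\ge m_0(K)$ there are $L$, $\varepsilon_0>0$ and $C$ with the following property. If the data satisfy \eqref{mass0}, are compatible to order $L$, and have size $\varepsilon\le\varepsilon_0$, then \eqref{MHD}--\eqref{BC} has a global solution. In flattened coordinates it satisfies
\begin{equation}\label{decay}
\big\|(1+t)^K(\rho-\rb,\,u,\,B-\Bb,\,h)\big\|_{H^m((0,\infty)\times\Omega)}+\big\|(1+t)^K(B-\Bb)\big\|_{H^m((0,\infty)\times\hat\Omega)}\le C\varepsilon.
\end{equation}
On every bounded time interval, it is the only solution of class $H^m$ with these data.
\end{thm}

\begin{thm}\label{sharp}
If $\Bb$ is not oblique, the conclusion of Theorem \ref{main} is false.
\end{thm}

\begin{rmk}~
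\begin{enumerate}
\item By the trace theorem, the spatial $H^{m-1}$ norms are at most $C\varepsilon(1+t)^{-K}$.
\item Suppose $h_0=0$, $\dive B_0=0$, and $(\rho_0-\rb,u_0,B_0-\Bb)\in C_c^\infty(\Omega)$. Then all time derivatives at $t=0$ are compactly supported in $\Omega$, so the data are compatible to every order. For small data of this kind, $\varepsilon$ is controlled by the $H^{3L}$ norm of the perturbation.
\item A vertical field suffices in the incompressible theorem of \cite{WX1}. Compressibility therefore changes the stability criterion.
\item The case $\sigma=0$ is not treated, and $L$ is not optimized.
\end{enumerate}
\end{rmk}

\noindent\textbf{List of Notations:}
\begin{itemize}
\item Functions on $\Gamma$ are regarded as functions on $\Omega$ independent of $x_3$. Norms of $H,b,g$ are sums of the norms over $\Omega$ and $\hat\Omega$.
\item Multi-indices include time: $\p^\alpha=\p_t^{\alpha_0}\p_1^{\alpha_1}\p_2^{\alpha_2}\p_3^{\alpha_3}$. We call $\alpha$ \emph{tangential} if $\alpha_3=0$, and write $\varphi_\alpha=\p^\alpha\varphi$.
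\item $\jt=1+t$, and $\|\varphi\|_{s,l}=\sum_{|\alpha|\le s}\|\jt^l\varphi_\alpha\|_{L^2((0,T)\times\Omega)}$. The same sum restricted to $\alpha_3\le i$ is $\|\varphi\|_{s,l;i}$. Unless stated otherwise, $T=\infty$.
\item A function \emph{vanishes in the past} if its extension by zero to $t<0$ has the Sobolev regularity under consideration.
\item Implicit constants are independent of $T\ge1$. For functions vanishing in the past, they are independent of $T>0$.
\end{itemize}

\subsection{Strategy of the proof}

We solve \eqref{M} for $H$ in terms of $U$, and then solve \eqref{fluid} by a Nash--Moser iteration on the whole half-line $t>0$. The use of such an iteration for global existence goes back to Klainerman \cite{Kl}. No separate local theory is needed. The task is to invert the linearized operator in spaces of decaying functions, with a fixed loss of derivatives.

\subsubsection*{An estimate without loss and without decay}
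We use Alinhac's good unknowns \cite{Al}. In these unknowns, a displacement of the interface creates a surface current. Surface tension gives an extra derivative of the interface, as in \cite{TW}, and this allows us to lift the surface current into the plasma. Tangential derivatives are controlled by the energy structure. For normal derivatives we express $\p_3k$ through the vorticity, which then satisfies a damped transport equation. The resulting estimate allows growth by one power of $t$ at every order.

\subsubsection*{An estimate with decay and with loss}
At the equilibrium, the dissipation controls the current. The conducting bottom then gives control of $u\times\Bb$. What remains is a plane sound wave along $\Bb$. If $\Bb_\parallel\ne0$, its wave fronts meet the bottom, where $u_3=0$, and so it must be small too. We make this quantitative with constants that are polynomial in the frequency. No small divisors occur.

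The coefficients of the perturbation decay, so the second estimate upgrades the first. This pairing of high-order bounds with low-order decay is in the spirit of Guo--Tice \cite{GT}.

\section{Preliminary lemmas}

\subsection{Conventions and product estimates}

Fix $K\ge1$. The letter $r$ denotes an integer depending only on $K$, which may increase finitely many times. The integer $R\ge10$ also depends only on $K$, and is chosen larger than all values of $r$. Only finitely many orders of differentiation will occur, and we take $L$ to exceed all of them by at least $5$. Implicit constants, and the small number $\delta>0$, may depend on these orders. The integers $r$ and $R$ do not.

Let $\zeta$ be a cutoff equal to $1$ near $t=0$, and put $U^a=\zeta(t)\sum_{j\le L}t^j\p_t^jU(0)/j!$. Set
\[
\NN_s=\NN_s(U)=\|U\|_{s,K}+\varepsilon.
\]
An \emph{increment} is a triple of the form $(q,w,h)$ that vanishes in the past and has $w_3=0$ on $\Gamma\cup\Gamma_-$. A state $U$ is \emph{admissible} if $U-U^a$ is an increment and $\NN_R\le\delta$. Throughout Sections 2--4, $U$ is admissible. It need not solve \eqref{fluid}. Estimates are asserted when their right sides are finite.

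A \emph{small coefficient} is a function $c$, possibly matrix valued, such that
\[
\|\jt^Kc\|_{C^s}\lesssim\NN_{s+r}
\]
at all the orders $s$ considered. We write $c(Z_1,\dots,Z_j)$ for a linear combination of $Z_1,\dots,Z_j$ with small coefficients. By Sobolev's and Moser's inequalities, a smooth function of $x$, $U$ and a fixed number of derivatives of $U$ is a small coefficient if it vanishes at $U=0$. Examples are $w$, $G-I$ and $\rho-\rb$.

\begin{lem}[\textbf{Products}]\label{prod}
If $|\alpha'|\le s$ and $|\alpha|+|\alpha'|\le s+2$, then
\[
\|\p^\alpha c\,\p^{\alpha'}Z\|_{0,l+K}\lesssim\delta\|Z\|_{s,l}+\NN_{s+r}\|Z\|_{0,l}.
\]
\end{lem}
\begin{proof}
Let $\tilde c=\jt^Kc$ and $j=|\alpha'|$. The case $s=0$ is immediate. Otherwise interpolation gives
\[
\|\tilde c\|_{C^{s+2-j}}\|Z\|_{j,l}\lesssim(\|\tilde c\|_{C^2}\|Z\|_{s,l})^{j/s}(\|\tilde c\|_{C^{s+2}}\|Z\|_{0,l})^{1-j/s}.\qedhere
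\]
\end{proof}

\subsection{Extension of the interface}

Fix $\kappa\in C_c^\infty((0,1)\times\R^2)$ with integral one. For $\eta(t,x_\parallel)$ vanishing in the past, define on $\Omega$
\[
\mathsf E\eta(t,x)=\int\kappa(\tau,y)\,\eta(t+x_3\tau,\,x_\parallel+x_3y)\,d\tau\,dy.
\]
Then $\mathsf E\eta=\eta$ on $\Gamma$, and $\mathsf E\eta(t)$ depends only on the values of $\eta$ at times in $[t-1,t]$.

\begin{lem}\label{ext}
Let $s\ge1$, and suppose $\p_t\eta=\varphi|_\Gamma$ for a function $\varphi$ on $\Omega$ vanishing in the past. Then
\[
\|\mathsf E\eta\|_{s+1,l}\lesssim\|(\varphi,\eta,\TN\eta)\|_{s,l}.
\]
\end{lem}
\begin{proof}
Let $\varsigma$ be the frequency dual to $(t,x_\parallel)$. The operator $\mathsf E$ is the multiplier $\hat\kappa(-x_3\varsigma)$, and $\int_{-1}^0|\p_3^j\hat\kappa(-x_3\varsigma)|^2dx_3\lesssim(1+|\varsigma|)^{2j-1}$. Hence $\mathsf E$ maps the space-time space $H^{s+1/2}$ on $\Gamma$ into $H^{s+1}$.

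The $H^{s+1/2}$ norm of $\eta$ is controlled by the $H^{s-1/2}$ norms of $\eta$, $\TN\eta$ and $\p_t\eta$. The last of these is bounded by the $H^s$ norm of $\varphi$, by the trace theorem. The estimate is local in time and uses only the past. Summing over unit intervals gives the weighted version on $(0,T)$.
\end{proof}

\subsection{Estimates of the magnetic field}

We now consider \eqref{const} and \eqref{M} with arbitrary sources $(f,g)$. Variational formulations of this kind go back to Ladyzhenskaya--Solonnikov \cite{LS}. Put $\II b=\int_{-1}^{x_3}b\times\ez\,dx_3$.

\begin{lem}\label{weaklem}
If $b$ is solenoidal and $\psi\in\VV$, then
\begin{equation}\label{pot}
\int_\Sl b\cdot\psi=\int_\Omega\II b\cdot\curl\psi.
\end{equation}
For piecewise regular fields with $H(t)\in\VV$ and $b(0)$ solenoidal, \eqref{M} is equivalent to
\begin{equation}\label{weak}
\frac d{dt}\int_\Sl b\cdot\psi+\int_\Omega e\cdot\curl\psi=0\qquad\text{for all }\psi\in\VV.
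\end{equation}
\end{lem}
\begin{proof}
Write $\psi=\nabla\phi+\psi_0$, where $\phi=-\int_{x_3}^1\psi_3$ and $\psi_0=-\int_{x_3}^1\curl\psi\times\ez$. Then $\phi\in H^1(\Sl)$ vanishes on $\Gamma_+$, and $\psi_0$ vanishes for $x_3\ge0$. A field is solenoidal exactly when it is orthogonal to all such gradients. So \eqref{pot} follows from Fubini's theorem.

Testing \eqref{M} with $\nabla\phi$ and with $\psi_0$ gives \eqref{weak}. Conversely, testing \eqref{weak} with gradients shows that $b$ remains solenoidal. Testing with smooth fields supported in $\Omega\cup\Gamma_-$ gives the equation and the condition on $\Gamma_-$.
\end{proof}

\begin{lem}[\textbf{Field and current}]\label{mag}
Suppose that $(f,g)$ vanish in the past and $H(0)=0$, or that the initial data are smooth and compatible with \eqref{weak} to order $s+1$. Then \eqref{const}, \eqref{M} has a unique solution. For $-1\le l\le2K$,
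\begin{equation}\label{magest}
\|(H,k)\|_{s,l}\lesssim\Sigma_s+\NN_{s+r}\Sigma_0,\qquad\Sigma_s=\|(f,g,\p_tg)\|_{s,l}+I_s,
\end{equation}
where $I_s=\sum_{|\alpha|\le s}\|H_\alpha(0)\|_{L^2}$.
\end{lem}
\begin{proof}
Equation \eqref{weak} is a linear parabolic variational problem in the fixed space $\VV$, with symmetric positive mass matrix $G^{-1}$. Galerkin's method gives a unique solution in $L^2_{\rm loc}(\VV)\cap C(L^2)$. The compatibility conditions allow differentiation in $t$; see \cite[\S\S26--27]{Wl}. Horizontal difference quotients preserve $\VV$. Normal regularity follows by solving \eqref{dc} below for $\p_3(H,k)$. It remains to prove the estimate.

\emph{Tangential derivatives.} Let $\alpha$ be tangential with $|\alpha|\le s$. Differentiate \eqref{weak} and test with $H_\alpha$:
\begin{equation}\label{magid}
\frac12\frac d{dt}\int_\Sl G^{-1}H_\alpha\cdot H_\alpha+\lambda\int_\Omega|k_\alpha|^2=\int_\Omega f_\alpha\cdot k_\alpha+\int_\Sl C^\alpha\cdot H_\alpha+\int_\Omega\tilde C^\alpha\cdot k_\alpha,
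\end{equation}
where
\[
C^\alpha=-\p_tg_\alpha-\p_t\big([\p^\alpha,G^{-1}]H\big)-\tfrac12(\p_tG^{-1})H_\alpha,\qquad\tilde C^\alpha=\p^\alpha\big(w\times b-\lambda(G-I)k\big).
\]
These terms contain at most $s$ derivatives of $(H,k)$. By Lemma \ref{prod}, their $\|\cdot\|_{0,l}$ norms are bounded by a multiple of
\[
\mathcal R=\|(g,\p_tg)\|_{s,l}+\delta\|(H,k)\|_{s,l-1}+\NN_{s+r}\|(H,k,g)\|_{0,l-1}.
\]
Since $b_\alpha$ is solenoidal, \eqref{pot} with $\psi=H_\alpha$ gives, at each time,
\begin{equation}\label{poinc}
\|H_\alpha\|_{L^2}\lesssim\|k_\alpha\|_{L^2}+\|g_\alpha+[\p^\alpha,G^{-1}]H\|_{L^2}.
\end{equation}
Multiply \eqref{magid} by $(t_0+t)^{2l}$ and integrate. For a large fixed $t_0$, \eqref{poinc} absorbs the term containing the derivative of the weight. Thus
\begin{equation}\label{magtan}
\|(H,k)\|_{s,l;0}\lesssim\|f\|_{s,l;0}+I_s+\mathcal R.
\end{equation}

\emph{Normal derivatives.} We have
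\begin{equation}\label{dc}
\begin{aligned}
&\curl H=k,&&\dive H=-\dive\big(g+(G^{-1}-I)H\big)&&\text{in }\Omega\cup\hat\Omega,\\
&\dive k=0,&&\curl(\lambda k-f)=-\p_tb+\curl\big(w\times b-\lambda(G-I)k\big)&&\text{in }\Omega.
\end{aligned}
\end{equation}
The normal derivative of a vector field is a linear combination of its divergence, its curl and its horizontal derivatives. Hence
\[
\|(H,k)\|_{s,l;i+1}\lesssim\|(H,k)\|_{s,l;i}+\|f\|_{s,l}+\mathcal R.
\]
Iterate in $i$, use \eqref{magtan}, and absorb the term with $\delta$. This proves \eqref{magest} first for $s=0$, where $\NN_r\le\delta$, and then for general $s$.
\end{proof}

Let $H(U)$ be the solution with the sources \eqref{src} and the given initial field. It has the prescribed time derivatives at $t=0$, and
\begin{equation}\label{HU}
\|H(U)\|_{s,K}\lesssim\NN_{s+r}.
\end{equation}
Thus $H(U)$, a fixed number of its derivatives, and their traces on $\Gamma$ are small coefficients. From now on $B=F^{-T}(\Bb+H(U))$.

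\subsection{The nonlinear map}

Define $P(U)=(P_0,P_1,P_2)$ by
\begin{align*}
P_0&=\p_t(J\rho)+\dive(J\rho w)+\mathcal M,\qquad\mathcal M(t)=\int_\Omega(J\rho-\rb),\\
P_1&=D_tu+\nabla^\Phi q-\rho^{-1}\curl^\Phi B\times B,\qquad P_2=p(\rho)|_\Gamma+\sigma\mathcal K(h).
\end{align*}
The term $\mathcal M$ removes the neutral mode caused by conservation of mass. We have
\begin{equation}\label{massode}
\int_\Omega P_0=\mathcal M'+\mathcal M,\qquad\mathcal M(0)=0.
\end{equation}
So $P(U)=0$ forces $\mathcal M=0$, and is equivalent to the original problem. The value of $P(U)$ at time $t$ depends only on the restriction of $U$ to $(0,t)$.

\begin{lem}\label{Pmap}
$P(U)$ vanishes in the past, and $\|P(U)\|_{s,K}\lesssim\NN_{s+R}$. If $X$ is an increment and $\NN_{s+R}+\|X\|_{s+R,K}\le\delta$, then
\[
\|P'(U)X\|_{s,K}\lesssim\|X\|_{s+R,K},\qquad\|P(U+X)-P(U)-P'(U)X\|_{s,K}\lesssim\|X\|_{s+R,K}^2.
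\]
\end{lem}
\begin{proof}
The first two claims follow from compatibility, \eqref{HU} and Moser's inequality.

The difference $H(U+X)-H(U)$ solves the magnetic problem with the coefficients of $U$ and zero initial data. Its sources are smooth functions of $U$, $X$, $H(U+X)$ and their first derivatives, and they vanish when $X=0$. By Lemma \ref{mag} the difference is $O(X)$, with a fixed loss of derivatives.

Define $H'(U)X$ as the solution whose sources are the parts linear in $X$, with $H(U+X)$ replaced by $H(U)$. The remaining sources are $O(X^2)$. By Lemma \ref{mag}, so is $H(U+X)-H(U)-H'(U)X$. Taylor's formula for $P$ completes the proof.
\end{proof}

\section{A priori estimates of the linearized system}

In this section we use only $\Bb_3\ne0$.

\subsection{Alinhac good unknowns}

Let $\dd$ denote the derivative in the direction of an increment $X=(\dd q,\dd w,\eta)$. The good unknown of a function $\varphi$ is $\dot\varphi=\dd\varphi-\chi\eta\,\p_3^\Phi\varphi$. It satisfies
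\begin{equation}\label{good}
\dd(\p_j^\Phi\varphi)=\p_j^\Phi\dot\varphi+\chi\eta\,\p_3^\Phi\p_j^\Phi\varphi,\qquad j=t,1,2,3.
\end{equation}
Set
\[
Z=(\pi,v,\eta),\qquad\pi=\rho\dot q/\rb,\qquad v=\rb JF^{-1}\dot u,\qquad\xi=\mathsf E\eta.
\]
The maps $X\mapsto Z$ and $Z\mapsto X$ are first-order differential operators. Their coefficients are sums of smooth functions of $x_3$ and small coefficients. Also set
\[
a=\frac{J\rb^2}{\rho p'(\rho)},\qquad\bar a=\frac{\rb}{p'(\rb)},\qquad M=\frac{\rho G}{\rb^2},\qquad\mathcal A=\frac I{|N|}-\frac{\TN h\otimes\TN h}{|N|^3}.
\]
The matrices $M$ and $\mathcal A$ are symmetric. The differences $a-\bar a$, $M-\rb^{-1}I$ and $\mathcal A-I$ are small coefficients.

For $0\le\theta\le1$, consider systems of the form
\begin{equation}\label{L}
\begin{cases}
aD_t\pi+\dive v=c(\pi,v,\eta)+f_0&\text{in }\Omega,\\
MD_tv+\nabla\pi+(1-\theta)Mv=\theta\rb^{-1}k\times\Bb+c(\pi,v,\eta,\xi,\nabla\xi,H,k)+f_1&\text{in }\Omega,\\
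v_3=D_t\eta+c\xi+f_2&\text{on }\Gamma,\\
\pi=(\gr+1-\theta)\eta-\sigma\TN\cdot(\mathcal A\TN\eta)+c\xi+f_3&\text{on }\Gamma,\\
v_3=0&\text{on }\Gamma_-.
\end{cases}
\end{equation}
All unknowns vanish in the past. The sources $f_2,f_3$ are functions on $\Omega$, and only their traces enter. In \eqref{L}, and in the rest of Sections 3 and 4, $(H,k)$ denotes the solution of \eqref{const}, \eqref{M} with zero initial data and sources
\begin{equation}\label{Lmag}
f=\rb^{-1}v\times\Bb+c(v,\xi,\nabla\xi),\qquad g=\mathbf 1_\Omega\,c\,\xi.
\end{equation}

\begin{lem}\label{reduce}
Let $Y=(Y_0,Y_1,Y_2)$ vanish in the past, and solve $\mu'+\mu=\int_\Omega Y_0$ with $\mu(0)=0$. Then $X$ is an increment with $P'(U)X=Y$ if and only if $Z$ solves a system \eqref{L}--\eqref{Lmag} with $\theta=1$, with coefficients determined by $U$, and with
\[
f_0=\rb(Y_0-\mu)/\rho,\qquad f_1=\rho F^TY_1/\rb,\qquad f_2=0,\qquad f_3=Y_2.
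\]
In that case
\begin{equation}\label{linmass}
\int_\Omega\bar a\pi+\int_\Gamma\eta=\mu+\int_\Omega c(\pi,\eta).
\end{equation}
\end{lem}
\begin{proof}
\emph{Magnetic field.} The field $B$ solves the magnetic equations exactly. By \eqref{good}, $\dot B$ satisfies \eqref{vac} in the vacuum. In the plasma it satisfies
\[
\p_t^\Phi\dot B+\curl^\Phi\dot E=0,\qquad\dot E=\lambda\curl^\Phi\dot B-\dot u\times B-u\times\dot B,\qquad\dive^\Phi\dot B=0.
\]
The wall conditions are homogeneous, since $\chi(\pm1)=0$. On $\Gamma$ we have $[\dot B]=-\eta[\p_3^\Phi B]$. Because $[B]=0$, we also have $N\cdot[\p_3^\Phi B]=[\dive^\Phi B]=0$.

It follows that $b:=JF^{-1}\dot B$ is solenoidal, and that
\[
H:=F^T\dot B-g_0\in\VV,\qquad g_0:=-\mathbf 1_\Omega\,\xi\,\big(F^T[\p_3^\Phi B]\big)\big|_\Gamma.
\]
Put $e=F^T(\dot E+\p_t\Phi\times\dot B)$. Then \eqref{const} and \eqref{M} hold with
\[
g=G^{-1}g_0,\qquad f=\rb^{-1}v\times F^{-1}B-\lambda G\curl g_0,
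\]
where the last curl is taken inside $\Omega$. These sources have the form \eqref{Lmag}. By uniqueness in Lemma \ref{mag}, they determine $\dot B$.

\emph{Momentum.} We have $\dot\rho=\rb\pi/p'(\rho)$ and $JF^{-1}\curl^\Phi\dot B=k+\curl g_0$. By \eqref{good},
\[
\dd P_1=D_t\dot u+\nabla^\Phi\dot q-\rho^{-1}\curl^\Phi\dot B\times B+c(\dot u,\dot\rho,\dot B,\eta).
\]
Multiplying by $\rho F^T/\rb$ gives the second equation of \eqref{L}.

\emph{Mass.} In the same way,
\[
\dd P_0=JD_t\dot\rho+\dive(\rho v/\rb)+c(\dot\rho,\eta)+\dd\mathcal M.
\]
If $\dd P_0=Y_0$, then $\dd\mathcal M=\mu$ by \eqref{massode}, and we obtain the first equation of \eqref{L}. Conversely, that equation says that $\dd P_0-\dd\mathcal M=Y_0-\mu$. Integrating over $\Omega$ gives $(\dd\mathcal M)'=\mu'$, so again $\dd\mathcal M=\mu$. The formula $\dd\mathcal M=\int_\Omega J\dot\rho+\int_\Gamma\rho\eta$ gives \eqref{linmass}.

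\emph{Boundary conditions.} On $\Gamma$ we have $\rb=1$ and $\xi=\eta$. The condition $\dd w_3=0$ there is $v_3=D_t\eta-(N\cdot\p_3^\Phi u)\eta$. On $\Gamma_-$ it is $v_3=0$. Finally,
\[
\dd P_2=\pi-\rho(\gr-\p_3^\Phi q)\eta+\sigma\TN\cdot(\mathcal A\TN\eta).\qedhere
\]
\end{proof}

The values $\theta<1$ will be used to construct solutions. Write $\mathbf f=(f_0,\dots,f_3)$, and define
\[
\tn Z_{s,l}=\|(\pi,v,\eta,\TN\eta,H,k)\|_{s,l}+\|\xi\|_{s+1,l},\qquad\|\mathbf f\|_{(s)}=\|(f_0,f_1)\|_{s,0}+\|(f_2,f_3)\|_{s+1,0}.
\]

\begin{prop}\label{apriori}
Let $s\ge1$ and $T<\infty$. Every solution $Z\in H^{s+2}$ of \eqref{L}--\eqref{Lmag} on $(0,T)$ satisfies
\begin{equation}\label{ap}
\tn Z_{s,-1}\lesssim\|\mathbf f\|_{(s)}+\NN_{s+r}\|\mathbf f\|_{(1)},
\end{equation}
uniformly in $T$ and $\theta$.
\end{prop}

The proof occupies the rest of this section. We may assume $f_2=f_3=0$. Indeed, subtract $(f_3,(1+x_3)f_2\ez,0)$ from $Z$. By Lemmas \ref{prod} and \ref{mag}, this changes $(f_0,f_1)$ by terms bounded by the right side of \eqref{ap}. Put
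\[
\EE=\delta\tn Z_{s,-1}+\NN_{s+r}\tn Z_{1,-1}+\|\mathbf f\|_{(s)}.
\]
Since $K\ge1$, Lemma \ref{prod} bounds each term $c(\cdots)$ in \eqref{L}--\eqref{Lmag} by $\EE$ in the \emph{unweighted} norm $\|\cdot\|_{s,0}$. The same bound holds for $\p_tg$.

\subsection{Tangential estimates}

\begin{lem}\label{tan}
$\|(\pi,v,\eta,\TN\eta)\|_{s,-1;0}^2\lesssim\EE\,(\tn Z_{s,-1}+\EE)$.
\end{lem}
\begin{proof}
Call a quantity \emph{negligible} if it is bounded by the right side. Let $\varpi=\jt^{-1}-(1+T)^{-1}$. Then $0\le\varpi\le\jt^{-1}$, $\varpi'=-\jt^{-2}$ and $\varpi(T)=0$. In particular, $\int_0^T\varpi\int\varphi\psi$ is negligible whenever $\|\varphi\|_{0,0}\lesssim\EE$ and $\|\psi\|_{0,-1}\lesssim\tn Z_{s,-1}+\EE$.

\emph{Step 1: Interior terms.} Let $\alpha$ be tangential with $|\alpha|\le s$. Apply $\p^\alpha$ to the first two equations of \eqref{L}, and multiply by $\pi_\alpha$ and $v_\alpha$. Integrate over $\Omega$, add $\theta$ times \eqref{magid}, and integrate in time against $\varpi$.

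Since $\p^\alpha$ commutes with $\rb$ and $\bar a$, every commutator has a small coefficient and is negligible. The transport terms leave no boundary contribution, because $w_3=0$ on $\Gamma\cup\Gamma_-$. The coupling terms cancel:
\[
\rb^{-1}(k_\alpha\times\Bb)\cdot v_\alpha+\rb^{-1}(v_\alpha\times\Bb)\cdot k_\alpha=0.
\]
Dropping the nonnegative dissipation terms, we obtain
\begin{equation}\label{int}
\frac12\int_0^T\jt^{-2}\Big(\int_\Omega(a\pi_\alpha^2+Mv_\alpha\cdot v_\alpha)+\theta\int_\Sl G^{-1}H_\alpha\cdot H_\alpha\Big)+\int_0^T\varpi\int_\Gamma\pi_\alpha\,\p^\alpha v_3\le\text{negligible}.
\end{equation}

\emph{Step 2: The boundary term.} Write the conditions on $\Gamma$ as
\[
\pi=(\gr+1-\theta+c_1)\eta-\sigma\TN\cdot(\mathcal A\TN\eta),\qquad v_3=D_t\eta+c_2\eta.
\]
Let $\mathfrak q(\eta,\tilde\eta)=\int_\Gamma\big((\gr+1-\theta+c_1)\eta\tilde\eta+\sigma\mathcal A\TN\eta\cdot\TN\tilde\eta\big)$, and put
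\[
C_1=[\p^\alpha,c_1]\eta,\qquad C_2=\sigma[\p^\alpha,\mathcal A]\TN\eta,\qquad C_3=[\p^\alpha,w_\parallel]\cdot\TN\eta+\p^\alpha(c_2\eta).
\]
Then
\[
\int_\Gamma\pi_\alpha\,\p^\alpha v_3=\mathfrak q(\eta_\alpha,D_t\eta_\alpha+C_3)+\int_\Gamma(C_1+C_2\cdot\TN)(D_t\eta_\alpha+C_3).
\]
The terms $C_1,C_2$ contain at most $s-1$ derivatives of $(\eta,\TN\eta)$, and $C_3,\TN C_3$ contain at most $s$. Lemma \ref{prod} gives
\[
\|(C_1,C_2)\|_{1,0}+\|(C_3,\TN C_3)\|_{0,0}\lesssim\EE.
\]
So all terms containing $C_3$ are negligible.

In $\int\varpi\int_\Gamma(C_1+C_2\cdot\TN)D_t\eta_\alpha$, integrate $D_t$ by parts onto $\varpi C_1$ and $\varpi C_2$. There is no contribution at $t=0$ or $t=T$, and the result is negligible. Finally, the symmetry of $\mathcal A$ shows that $\mathfrak q(\eta_\alpha,D_t\eta_\alpha)-\frac12\frac d{dt}\mathfrak q(\eta_\alpha,\eta_\alpha)$ is a quadratic form in $(\eta_\alpha,\TN\eta_\alpha)$ with small coefficients.

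The boundary term in \eqref{int} therefore equals $\frac12\int_0^T\jt^{-2}\mathfrak q(\eta_\alpha,\eta_\alpha)$, up to negligible terms. The part $c_1\eta_\alpha^2$ is negligible as well. This proves the bound for $(\pi,v,\TN\eta)$.

\emph{Step 3: The mean of $\eta$.} Let $\mathfrak m=\int_\Omega\bar a\pi+\int_\Gamma\eta$. In $\mathfrak m'$, the terms $-\int_\Omega\dive v$ and $\int_\Gamma v_3$ cancel. Hence $\|\mathfrak m'\|_{s-1,0}\lesssim\EE$, and Hardy's inequality gives $\|\mathfrak m\|_{s,-1}\lesssim\EE$. Poincar\'e's inequality on $\T^2$ now bounds $\eta$.
\end{proof}

\subsection{Normal derivatives: Lorentz force and vorticity}\label{normal}

\begin{lem}\label{nor}
For $l=-1$ and $l=0$, we have $\tn Z_{s,l}\lesssim\|(\pi,v,\eta,\TN\eta)\|_{s,l;0}+\EE$.
\end{lem}
\begin{proof}
Let $W_i=\|(\pi,v,H,k)\|_{s,l;i}+\EE$. By \eqref{magtan}, $W_0\lesssim\|(\pi,v)\|_{s,l;0}+\EE$. We claim that $W_{i+1}\lesssim W_i$ for $0\le i<s$.

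Write $\varphi\equiv0$ if $\|\varphi\|_{s-1,l;i}\lesssim W_i$. This holds for $\pi,v,H,k$ and their first tangential derivatives. It also holds for $f_0$, $f_1$, the terms $c(\cdots)$, and all their first derivatives. It is preserved under multiplication by smooth functions of $x_3$.

Equations \eqref{L} and \eqref{dc} give
\[
\p_3\pi\equiv0,\quad\p_3v_3\equiv0,\quad\p_3H\equiv0,\quad\p_3k_3\equiv0,\quad\lambda\curl k\equiv\curl(\rb^{-1}v\times\Bb).
\]
For $\varphi=v$ or $\varphi=k$ we therefore have $\curl\varphi\equiv\ez\times\p_3\varphi$ and $\curl(\varphi\times\Bb)\equiv\Bb_3\p_3\varphi$. Put $\omega=\curl(Mv)$. Then
\[
\omega\equiv\rb^{-1}\ez\times\p_3v,\qquad\lambda\,\ez\times\p_3k\equiv\rb^{-1}\Bb_3\p_3v.
\]
Applying $\ez\times$ to the second relation gives
\begin{equation}\label{key}
\lambda\,\p_3k\equiv-\Bb_3\,\omega.
\end{equation}

Now take the curl of the second equation of \eqref{L}. Since $D_tM$ and $\nabla w$ are small coefficients, we get $D_t\omega+(1-\theta)\omega\equiv\theta\rb^{-1}\Bb_3\p_3k$. By \eqref{key},
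\begin{equation}\label{damp}
D_t\omega+\nu\omega\equiv0,\qquad\nu=1-\theta+\frac{\theta\Bb_3^2}{\lambda\rb}\ge\nu_0>0.
\end{equation}

Apply $\p^\alpha$ to \eqref{damp}, with $|\alpha|\le s-1$ and $\alpha_3\le i$, and test with $\jt^{2l}\omega_\alpha$. The weight is nonincreasing, $w$ is tangent to $\p\Omega$, and $|\dive w|\lesssim\delta$. The commutator $[\p^\alpha,w]\cdot\nabla\omega$ is bounded by $\EE$. The commutator $[\p^\alpha,\nu]\omega$ has at most $i-1$ normal derivatives of $\omega$, so it is bounded by $W_i$. Hence $\omega\equiv0$.

It follows that $\p_3v\equiv0$ and $\p_3k\equiv0$, which proves the claim. To bound $\xi$, apply Lemma \ref{ext} with $\varphi=v_3-w_\parallel\cdot\TN\eta-c_2\eta$.
\end{proof}

\subsection{Closing the energy estimates}

Lemmas \ref{tan} and \ref{nor} give $\tn Z_{s,-1}^2\lesssim\EE(\tn Z_{s,-1}+\EE)$, and hence $\tn Z_{s,-1}\lesssim\EE$. For small $\delta$ this yields
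\[
\tn Z_{s,-1}\lesssim\|\mathbf f\|_{(s)}+\NN_{s+r}\tn Z_{1,-1}.
\]
When $s=1$, the last term is absorbed because $\NN_{1+r}\le\delta$. Inserting the resulting bound proves Proposition \ref{apriori}. \qed

\section{Existence and decay of solutions to the linearized system}

\subsection{Construction of the solution}

Let $U$ be smooth. For $\theta=0$ we choose the following member of the class \eqref{L}:
\begin{equation}\label{model}
\begin{cases}
aD_t\pi+\dive v=f_0,\qquad(\p_t+\mathcal L_w+1)(Mv)+\nabla\pi=f_1&\text{in }\Omega,\\
v_3=D_t\eta+f_2,\qquad\pi=(\gr+1)\eta-\sigma\TN\cdot(\mathcal A\TN\eta)+f_3&\text{on }\Gamma,
\end{cases}
\end{equation}
with $v_3=0$ on $\Gamma_-$. Here $(\mathcal L_w\varphi)_i=w\cdot\nabla\varphi_i+\varphi\cdot\p_iw$ is the Lie derivative of a one-form.

\begin{lem}\label{modellem}
If $\mathbf f$ is smooth and vanishes near $t=0$, then \eqref{model} has a smooth solution on $[0,T]$ that vanishes in the past.
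\end{lem}
\begin{proof}
As before, we may take $f_2=f_3=0$. The flow of $w$ preserves $\Omega$, $\Gamma$ and $\Gamma_-$. Pull back by this flow, treating $\pi$ and $\eta$ as scalars, $v$ as a two-form, and $Mv$ as a one-form. Keeping the names of the unknowns, we obtain
\[
\tilde a\p_t\pi+\dive v=\tilde f_0,\qquad(\p_t+1)(\tilde Mv)+\nabla\pi=\tilde f_1.
\]
The boundary conditions become $v_3=j\p_t\eta$ and $j\pi=\Lambda_t\eta$ on $\Gamma$, and $v_3=0$ on $\Gamma_-$. The function $\tilde a$, the symmetric matrix $\tilde M$ and the surface Jacobian $j$ are smooth and positive. The operator $\Lambda_t$ is a positive self-adjoint elliptic operator of order two on $\T^2$, smooth in $t$.

Substitute $\eta=\Lambda_t^{-1}(j\pi)$. The first equation and the conditions on $v_3$ have the weak form
\begin{equation}\label{gal}
\mathfrak a_t(\p_t\pi,\phi)+\mathfrak b_t(\pi,\phi)-\int_\Omega v\cdot\nabla\phi=\int_\Omega\tilde f_0\phi,\qquad\phi\in H^1(\Omega),
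\end{equation}
where
\[
\mathfrak a_t(\pi,\phi)=\int_\Omega\tilde a\pi\phi+\int_\Gamma j\phi\,\Lambda_t^{-1}(j\pi),\qquad\mathfrak b_t(\pi,\phi)=\int_\Gamma j\phi\,\big(\p_t(\Lambda_t^{-1}j)\big)\pi.
\]
Both forms, and all their time derivatives, are bounded for the norm $\|\pi\|_{L^2(\Omega)}+\|\pi\|_{H^{-1}(\Gamma)}$. The form $\mathfrak a_t$ is symmetric and coercive for this norm.

Take $\pi$ and $\phi$ in a finite-dimensional subspace of $H^1(\Omega)$, and solve the equation for $v$ exactly. This is a linear ODE. Testing with $\phi=\pi$ gives a Gr\"onwall inequality for $\mathfrak a_t(\pi,\pi)+\int\tilde Mv\cdot v$. The same argument bounds all time derivatives inductively. The equation for $v$ then bounds all time derivatives of $\nabla\pi$ in $L^2$. In the limit we obtain a solution with $\pi\in C^\infty_tH^1$ and $v\in C^\infty_tL^2$.

For spatial regularity put $\Pi=\int_0^te^{\tau-t}\pi\,d\tau$. Then $v+\tilde M^{-1}\nabla\Pi$ is smooth. Up to smooth terms, $\Pi$ solves $\dive(\tilde M^{-1}\nabla\Pi)=\tilde a\p_t\pi$, with conormal derivative $-j\p_t\eta$ on $\Gamma$ and $0$ on $\Gamma_-$. If $\pi\in C_t^\infty H^i$, then $\eta\in C^\infty_tH^{i+3/2}$. Elliptic regularity gives $\Pi\in C^\infty_tH^{i+2}$, and so $\pi=\p_t\Pi+\Pi\in C_t^\infty H^{i+2}$. By induction the solution is smooth.
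\end{proof}

\begin{prop}\label{exist}
Let $U$ be smooth and $s\ge3$. If $\mathbf f$ vanishes in the past and $\|\mathbf f\|_{(s)}<\infty$, then the system of Lemma \ref{reduce} with sources $\mathbf f$ has a unique solution on $(0,\infty)$ satisfying \eqref{ap}.
\end{prop}
\begin{proof}
Fix $T<\infty$. Let $\mathbb F$ be the Banach space of sources on $(0,T)$ that vanish in the past, with norm $\|\cdot\|_{(s)}$. Smooth sources vanishing near $t=0$ are dense in $\mathbb F$. By Lemma \ref{modellem} and Proposition \ref{apriori}, the solution operator $\mathsf R_0$ of \eqref{model} extends to a bounded map from $\mathbb F$ to the space with norm $\tn\cdot_{s,0}$.

The system of Lemma \ref{reduce} is obtained by adding a term $\mathsf KZ$ to the operator in \eqref{model}. The interior components of $\mathsf KZ$ are combinations of $\pi,v,\eta,\xi,\nabla\xi,H,k$. Its boundary components are multiples of $\xi$. Hence $\|\mathsf KZ\|_{(s)}\le C\tn Z_{s,0}$. In this proof $C$ may depend on $T$ and $U$.

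Adding $\theta\mathsf KZ$ instead gives a system of the form \eqref{L}. The function $Z=\mathsf R_0\mathbf f$ solves it with sources $(I+\theta\mathsf K\mathsf R_0)\mathbf f$. For $\mathbf f$ in the dense class, Proposition \ref{apriori} gives
\[
\|\mathbf f\|_{(s)}\le\|(I+\theta\mathsf K\mathsf R_0)\mathbf f\|_{(s)}+C\tn Z_{s,0}\le C\|(I+\theta\mathsf K\mathsf R_0)\mathbf f\|_{(s)}.
\]
This extends to all of $\mathbb F$, uniformly in $\theta\in[0,1]$. By the method of continuity, $I+\mathsf K\mathsf R_0$ is invertible.

We obtain a solution on $(0,T)$, and it satisfies \eqref{ap} by density. It is unique by \eqref{ap} with $s=1$. Since the constant in \eqref{ap} is independent of $T$, we may let $T\to\infty$.
\end{proof}

\subsection{Decay at the equilibrium}\label{flatsec}

At the equilibrium, the system with $\theta=1$ is
\begin{equation}\label{flat}
\begin{cases}
\bar a\p_t\pi+\dive v=f_0,\qquad\rb^{-1}\p_tv+\nabla\pi=\rb^{-1}k\times\Bb+f_1&\text{in }\Omega,\\
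v_3=\p_t\eta+f_2,\qquad\pi=(\gr-\sigma\TN\cdot\TN)\eta+f_3&\text{on }\Gamma,
\end{cases}
\end{equation}
with $v_3=0$ on $\Gamma_-$. Here $(H,k)$ solves the \emph{flat} magnetic problem, in which $G=I$ and $w=0$, with sources $f=\rb^{-1}v\times\Bb$ and $g=0$. Put $f_4=\int_\Omega\bar a\pi+\int_\Gamma\eta$.

\begin{prop}\label{flatdecay}
Let $\Bb$ be oblique. Let $Z$ solve \eqref{flat} and vanish in the past, and suppose $\|Z\|_{s+r,-j}<\infty$ for some $j$. Then, for $l=0,\dots,K$,
\[
\|Z\|_{s,l}\lesssim\|(f_0,\dots,f_4)\|_{s+r,l}.
\]
\end{prop}
\begin{proof}
We first treat $l=0$. After the usual subtraction, we may assume $f_2=f_3=0$. Take the Laplace transform in $t$, with variable $z$ and $0<\operatorname{Re}z\le1$. Expand in the modes $e^{in\cdot x_\parallel}$, where $n$ runs over the dual lattice of $\T^2$.

In Steps 1--4 we work with one mode, and $\|\cdot\|$ is the norm of $L^2(-1,0)$. Set
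\[
u=v/\rb,\quad\Lambda=1+|z|+|n|,\quad\mathsf z=\|(\pi,v)\|,\quad\mathsf f=\|(f_0,f_1)\|+|f_4|,\quad\vartheta=\|k\|+\mathsf f.
\]
Constants and exponents denoted by $C$ are independent of $(z,n)$. The symbol $\mathcal O$ stands for any function with $\|\mathcal O\|\lesssim\Lambda^C\vartheta$.

\emph{Step 1: The current.} Test the equations with the complex conjugates of $\pi$, $v$ and $H$, and take real parts. The coupling terms cancel. The boundary term is $\operatorname{Re}z\,(\gr+\sigma|n|^2)|\eta|^2\ge0$. Together with \eqref{poinc}, this gives
\begin{equation}\label{diss}
\|k\|^2\lesssim\mathsf f\,\mathsf z,\qquad\|H\|\lesssim\|k\|.
\end{equation}

\emph{Step 2: The velocity across the field.} The field $e=\lambda k-u\times\Bb$ satisfies $\curl e=-zH$ and $e_\parallel(-1)=0$. Hence $e=\nabla\phi-z\II H$, where $\phi=\int_{-1}^{x_3}e_3$. Thus $u\times\Bb=-\nabla\phi+\mathcal O$. Taking the scalar product with $\Bb$ gives
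\[
\Bb_3\p_3\phi+i(n\cdot\Bb_\parallel)\phi=\mathcal O,\qquad\phi(-1)=0.
\]
The integrating factor has modulus one. So $\phi=\mathcal O$, then $\nabla\phi=\mathcal O$, and then $u\times\Bb=\mathcal O$. With $\psi=u_3/\Bb_3$, we conclude that
\[
u=\psi\Bb+\mathcal O,\qquad\psi(-1)=0.
\]

\emph{Step 3: The sound wave along the field.} The interior equations now read
\begin{gather}
in\,\pi+z\psi\Bb_\parallel=\mathcal O,\qquad\p_3\pi+z\psi\Bb_3=\mathcal O,\label{s1}\\
\Bb_3\p_3(\rb\psi)+i(n\cdot\Bb_\parallel)\rb\psi+z\bar a\pi=\mathcal O.\label{s2}
\end{gather}
Since $\Bb_\parallel\ne0$, we can eliminate $z\psi$ from \eqref{s1}:
\[
\p_3\pi=i\,\frac{\Bb_3\,n\cdot\Bb_\parallel}{|\Bb_\parallel|^2}\,\pi+\mathcal O.
\]
Integrate this equation, and then \eqref{s2}, from $x_3=-1$. Both integrating factors have modulus one, so
\begin{equation}\label{s3}
\mathsf z+\sup|\pi|\lesssim\Lambda^C\big(|\pi(-1)|+\vartheta\big).
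\end{equation}

\emph{Step 4: The pressure on the bottom.} Suppose first that $n\ne0$, and let $y=in\,\pi+z\psi\Bb_\parallel$. By \eqref{s1} and \eqref{s2}, $y=\mathcal O$ and $\|\p_3y\|\lesssim\Lambda^C(\mathsf z+\vartheta)$. Since $\psi(-1)=0$,
\[
|n|\,|\pi(-1)|=|y(-1)|\lesssim\|y\|+\|y\|^{1/2}\|\p_3y\|^{1/2}\lesssim\Lambda^C\big(\vartheta+\vartheta^{1/2}\mathsf z^{1/2}\big).
\]
Suppose next that $n=0$. Then $\p_3\pi=\mathcal O$ and $\pi(0)=\gr\eta=\gr(f_4-\int\bar a\pi)$. Hence $(1+\gr\int\bar a)\,|\pi(-1)|\lesssim\Lambda^C\vartheta$.

In both cases, \eqref{s3} and Young's inequality give $\mathsf z\lesssim\Lambda^C\vartheta$. By \eqref{diss}, $\vartheta\lesssim\mathsf f+(\mathsf f\,\mathsf z)^{1/2}$. Therefore $\mathsf z+\sup|\pi|\lesssim\Lambda^C\mathsf f$. Finally, $\eta=\pi(0)/(\gr+\sigma|n|^2)$ if $n\ne0$, and $\eta=f_4-\int\bar a\pi$ if $n=0$. We have proved
\[
\|(\pi,v)\|+(1+|n|)|\eta|\lesssim\Lambda^C\mathsf f.
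\]

\emph{Step 5: Return to physical time.} Multiply by $\Lambda^s$, apply Plancherel's theorem, and let $\operatorname{Re}z\downarrow0$. This gives
\[
\|(\pi,v,\eta,\TN\eta)\|_{s,0;0}\lesssim\|(f_0,f_1,f_4)\|_{s+r,0}.
\]
Now apply Lemma \ref{nor} with $l=0$ on $(0,T)$. All small coefficients vanish, so $\EE$ may be replaced by $\|\mathbf f\|_{(s)}$. Letting $T\to\infty$ proves the case $l=0$.

\emph{Step 6: Weights.} Let $l\ge1$. By \eqref{pot} and \eqref{weak}, $\jt^lH$ solves the flat magnetic problem with
\[
f=\rb^{-1}\jt^lv\times\Bb+l\jt^{l-1}\II H,\qquad g=0.
\]
By Lemma \ref{mag}, the current produced by the second term is bounded in $\|\cdot\|_{s,0}$ by $\|v\|_{s,l-1}$. Hence $\jt^lZ$ solves \eqref{flat} with sources $\jt^lf_i$, plus terms bounded in $\|\cdot\|_{s,0}$ by $\|Z\|_{s,l-1}$. The case $l=0$ and induction on $l$ complete the proof. Each of the $K$ steps loses a fixed number of derivatives.
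\end{proof}

\subsection{Tame estimates with decay}

\begin{prop}\label{inverse}
Let $\Bb$ be oblique, and let $U$ be smooth and admissible. For $Y$ vanishing in the past, there is a unique increment $X$, locally of class $H^4$, with $P'(U)X=Y$. It satisfies
\begin{equation}\label{tame}
\|X\|_{s,K}\lesssim\|Y\|_{s+R,K}+\NN_{s+R}\|Y\|_{R,K}.
\end{equation}
\end{prop}
\begin{proof}
Existence and uniqueness follow from Lemma \ref{reduce} and Propositions \ref{apriori} and \ref{exist}. Note that $\|\mu\|_{s,K}\lesssim\|Y\|_{s,K}$. Consider the statement
\begin{equation}\label{Sl}
\tn Z_{s,l}\lesssim\|Y\|_{s+r,K}+\NN_{s+r}\|Y\|_{r,K}.
\end{equation}
It holds for $l=-1$ by \eqref{ap}. We show that if it holds for some $l\in[-1,K-1]$, then it holds for $l'=\min(K,l+K)$ with a larger $r$.

Let $(H^0,k^0)$ be the flat magnetic solution with sources $(\rb^{-1}v\times\Bb,0)$. The difference $H-H^0$ solves the flat magnetic problem with sources of the form $f=c(v,\xi,\nabla\xi,H,k)$ and $g=c(H,\mathbf 1_\Omega\xi)$. Lemmas \ref{prod} and \ref{mag} give
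\[
\|k-k^0\|_{s,l+K}\lesssim\tn Z_{s+2,l}+\NN_{s+r}\tn Z_{2,l}.
\]
Every other difference between \eqref{L} and \eqref{flat} is a small coefficient times at most two derivatives of $(\pi,v,\eta,\xi,H,k)$. It obeys the same bound. So does $f_4-\mu$, by \eqref{linmass}.

Thus $Z$ solves \eqref{flat} with sources that are controlled with weight $l'$. Proposition \ref{flatdecay} bounds $\|Z\|_{s+1,l'}$, and Lemmas \ref{ext} and \ref{mag} then bound $\tn Z_{s,l'}$. In each resulting product only one factor has an order depending on $s$, and the factors $\NN$ of fixed order are at most $\delta$. This proves \eqref{Sl} for $l'$.

Two applications lead from $l=-1$ to $l=K-1$, and then to $l=K$. Passing from $Z$ to $X$ gives \eqref{tame}.
\end{proof}

\section{Global well-posedness of the original system}

Set $m_0=5R$ and let $m\ge m_0$. In this section $\|\cdot\|_s$ means $\|\cdot\|_{s,K}$. Put
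\[
n=m+2R,\qquad\beta=2R+1,\qquad s_1=n+R+1+11\beta.
\]
We use the preceding results only for $s\le s_1+2R$. This fixes $L$ and $\delta$.

\subsection{Nash--Moser iteration}

For $\tau\ge1$ there are operators $S_\tau$ that map increments to smooth increments and satisfy, in our range of indices and for $j\ge0$,
\begin{equation}\label{smooth}
\|S_\tau X\|_{s+j}\lesssim\tau^{j+1}\|X\|_s,\qquad\|(I-S_\tau)X\|_s\lesssim\tau^{1-j}\|X\|_{s+j}.
\end{equation}
To construct them, extend $q$ and $w$ across $x_3=-1$ and $x_3=0$. Convolve at scale $\tau^{-1}$ with a compactly supported kernel that is supported in $t>0$, has integral one, and has sufficiently many vanishing moments. Mollify $h$ in $(t,x_\parallel)$ in the same way. Finally, subtract from $w_3$ the affine interpolant of its two boundary values. This last step accounts for the extra factor $\tau$.

Start from $U_0=U^a$. Given a smooth admissible $U_j$, use Proposition \ref{inverse} to define
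\[
P'(U_j)X_j=-P(U_j),\qquad U_{j+1}=U_j+S_{\tau_j}X_j,\qquad\tau_{j+1}=\tau_j^{3/2}.
\]
Let $\mathsf r_j=\|P(U_j)\|_n$ and $\mathsf A_j=\NN_{s_1+2R}(U_j)$. We have $\mathsf r_0+\mathsf A_0\le C_0\varepsilon$. We may assume $\varepsilon>0$, and we choose $\tau_0=(C_0\varepsilon)^{-1/(5\beta)}$. We claim that, for small $\varepsilon$,
\begin{equation}\label{ind}
\mathsf r_j\le\tau_j^{-5\beta},\qquad\mathsf A_j\le\tau_j^{3\beta},\qquad\NN_{n+R}(U_j)\le\delta/2.
\end{equation}

Assume \eqref{ind} up to the index $j$. Estimate \eqref{tame} and Lemma \ref{Pmap} give $\|X_j\|_{n-R}\lesssim\mathsf r_j$ and $\|X_j\|_{s_1}\lesssim\mathsf A_j$. By \eqref{smooth},
\[
\|S_{\tau_j}X_j\|_{n+R}\lesssim\tau_j^{-4\beta},\qquad\|(I-S_{\tau_j})X_j\|_{n+R}\lesssim\tau_j^{-11\beta}\mathsf A_j\le\tau_j^{-8\beta},\qquad\mathsf A_{j+1}\lesssim\tau_j^{4\beta}.
\]
The first bound gives $\NN_{n+R}(U_{j+1})\lesssim\varepsilon+\sum_i\tau_i^{-4\beta}\lesssim\varepsilon^{4/5}$. Lemma \ref{Pmap} then yields
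\[
\mathsf r_{j+1}\lesssim\|(I-S_{\tau_j})X_j\|_{n+R}+\|S_{\tau_j}X_j\|_{n+R}^2\lesssim\tau_j^{-8\beta}.
\]
Since $8>\frac32\cdot5$ and $4<\frac32\cdot3$, \eqref{ind} holds for $j+1$ when $\tau_0$ is large.

Hence $U_j$ converges in $\|\cdot\|_{n+R}$ to a state $U=U^a+V$, with $P(U)=0$ and $\|V\|_{n+R}\lesssim\varepsilon^{4/5}$. By \eqref{massode}, $(U,H(U))$ solves the original problem.

To improve the bound, use Lemma \ref{Pmap} at $U^a$:
\[
\|P'(U^a)V\|_n\lesssim\|P(U^a)\|_n+\|V\|_{n+R}^2\lesssim\varepsilon.
\]
Proposition \ref{inverse} gives $\|V\|_{m+R}\lesssim\varepsilon$. Together with \eqref{HU}, this proves \eqref{decay}.

\subsection{Uniqueness}

Let $\tilde U$ correspond to another solution of class $H^m$ with the same data. The data determine the time derivatives at $t=0$, so $X=\tilde U-U$ is an increment of class $H^{4R}$. Suppose that $X=0$ on $[0,T_0]$, where $T_0\ge0$, and let $T>T_0$ be close to $T_0$.

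By higher-order reflection and a cutoff, extend $X|_{(0,T)}$ to an increment $\tilde X$ with $\|\tilde X\|_s\lesssim\|X\|_{H^s((0,T)\times\Omega)}$ for $s\le4R$. Constants here may depend on $T_0$, but not on $T$. These norms tend to zero as $T\downarrow T_0$, so $U+\tilde X$ is admissible.

By uniqueness for the magnetic problem, $P(U+\tilde X)=0$ on $(0,T)$. On that interval, $P'(U)X$ is therefore minus the quadratic remainder of Lemma \ref{Pmap}. Lemma \ref{reduce}, Proposition \ref{apriori} with $s=1$, and interpolation give
\[
\|X\|_{L^2((0,T)\times\Omega)}\lesssim\|\tilde X\|_{2R}^2\lesssim\|\tilde X\|_0\|\tilde X\|_{4R}\lesssim\|X\|_{L^2((0,T)\times\Omega)}\|X\|_{H^{4R}((0,T)\times\Omega)}.
\]
Hence $X=0$ on $(0,T)$ when $T$ is close to $T_0$. By continuation the two solutions coincide. Theorem \ref{main} is proved. \qed

\subsection{Fields that are not oblique}

We prove Theorem \ref{sharp}. Fix a nonzero $\phi\in C_c^\infty(-1,0)$ and a unit vector $\mathbf e$ parallel to $\Bb$. If $\Bb=0$, take $\mathbf e$ horizontal. Consider the data
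\[
\rho_0=\rb,\qquad u_0=\epsilon\,\phi(y_3)\,\mathbf e,\qquad B_0=\Bb,\qquad h_0=0.
\]
They satisfy \eqref{mass0}, are compatible to every order, and are arbitrarily small as $\epsilon\to0$.

If $\Bb_3=0$, these data form a steady solution with $E=0$. It does not decay, so uniqueness and \eqref{decay} cannot both hold.

Now let $\Bb_\parallel=0$ and $\Bb_3\ne0$, and suppose that the conclusion of Theorem \ref{main} holds. By uniqueness, the solution is invariant under horizontal translations and under the half-turn about the vertical axis. Thus $u$ and $B$ are vertical and depend only on $(t,y_3)$. The condition $\dive B=0$ and the boundary conditions force $B=\Bb$. The energy in \eqref{energy} is therefore conserved. It exceeds the equilibrium energy by $\frac12\epsilon^2\int\rb\phi^2>0$, which contradicts \eqref{decay}. \qed

\end{document}
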